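\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{teo}[lemma]{Theorem}

\begin{document}

\title[The exponent $2/5$ for an anisotropic operator]{The exponent
$2/5$ for an anisotropic integral operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The integral operator $K_a$ of P.~Krotkov and A.~Chubukov comes from
a toy model of superconductivity. B.~Mityagin's theorem says that,
for small $a>0$, its largest eigenvalues on even and on odd functions
satisfy
\[
 \tfrac1{12}a^{2/5}\le 1-E^e(a)<1-E^o(a)\le 3a^{2/5}. \leqno{(*)}
\]
We give a short proof of $(*)$, with these constants, for all
$0<a\le1$ (Theorem~5), and deduce that the shift of the critical
temperature has order $a^{2/5}$ (Proposition~7).

The left inequality comes from one Schur test, with a Poisson kernel
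as the weight; no uncertainty principle is needed. The right one
comes from three moments of a Gaussian.
\end{abstract}

\maketitle

0. In their work on pairing in electron-doped cuprates, P.~Krotkov
and A.~Chubukov \cite{KC1,KC2} replaced a gap equation by the
eigenvalue problem for the integral operator $K=K_{aT}$ in
$L^2(\mathbb R)$ whose kernel is
\begin{equation}\label{kernel}
 K(x,y)=\frac1\pi\cdot\frac1{T^2+(x-y)^2+a^2(x^2+y^2)^2}.
\end{equation}
The parameter $T>0$ stands for temperature. We write $K_a$ for
$K_{a1}$. Since the kernel is real, we work with real functions; the
unitary Fourier transform of $f$ is denoted by $\widetilde f$.

Convolution with the Poisson kernel
\[
 P_t(x)=\frac1\pi\cdot\frac t{t^2+x^2},\qquad t>0,
\]
multiplies $\widetilde f(s)$ by $e^{-t|s|}$. Hence the operator
$K_0:f\mapsto P_1*f$ has norm $1$, and
\begin{equation}\label{semigroup}
 P_t*P_L=P_{t+L},\qquad t,L>0.
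\end{equation}

For $a>0$ the symmetric kernel \eqref{kernel} belongs to
$L^2(\mathbb R^2)$, so $K$ is compact and self-adjoint. It commutes
with the reflection $x\mapsto-x$ and splits into an even part $K^e$
and an odd part $K^o$. Denote the largest eigenvalues of $K$, $K^e$,
$K^o$ by $E(a,T)$, $E^e(a,T)$, $E^o(a,T)$, and omit $T$ when $T=1$.
The critical temperature $T=1-\tau(a)$ is defined by the equation
$E^o(a,T)=1$.

The order $a^{2/5}$ of $\tau(a)$ was predicted in \cite{KC2} and
established by B.~Mityagin \cite[Proposition~10]{M}, together with
$(*)$ \cite[Theorem~8]{M}. He obtains the right inequality in $(*)$
by expanding a Rayleigh quotient asymptotically in polar coordinates.
For the left one he follows a suggestion of F.~Nazarov and uses the
uncertainty principle of Landau, Pollak and Slepian. Later Mityagin
and A.~Sobolev \cite{MS} proved, by pseudo-differential estimates and
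a compactness argument, that $a^{-2/5}(1-E(a))$ tends to the lowest
eigenvalue of $|d/dx|+2x^4$ as $a\to0$. Their theorem gives no upper
bound for $1-E^o(a)$.

We prove $(*)$ in Sections 1--3 and estimate $\tau(a)$ in Section~4.
No result of \cite{M} or \cite{MS} is assumed; the ideas taken from
these papers are listed in Section~5.1. Throughout,
\begin{equation}\label{h}
 h=a^{2/5},\qquad H=1/h,\qquad\text{so that}\quad a^2H^4=h.
\end{equation}

\medskip
1. We begin by comparing the two parities.

\begin{lemma}\label{parity}
For all $a,T>0$ we have $0<E^o(a,T)<E^e(a,T)=E(a,T)$.
\end{lemma}

\begin{proof}
Restriction to the positive half-line identifies $K^e$ and $K^o$ with
the operators in $L^2(0,\infty)$ whose kernels are
\[
 K^\pm(x,y)=K(x,y)\pm K(x,-y).
\]
For $x,y>0$ we have $K^+>K^->0$, and so
$|\langle K^\pm f,f\rangle|\le\langle K^\pm|f|,|f|\rangle$. Therefore
the norm of each of these compact self-adjoint operators is its
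largest eigenvalue, and is the value of its quadratic form at some
unit vector $g\ge0$. Taking such a $g$ for $K^-$, we get
\[
 0<E^o=\langle K^-g,g\rangle<\langle K^+g,g\rangle\le E^e.
\]
Finally, $E=\max(E^e,E^o)$.
\end{proof}

\medskip
2. To bound $E^o(a)$ from below we use an odd test function, and
estimate the forms of $I-K_0$ and $K_0-K_a$ separately.

\begin{prop}\label{below}
For all $a>0$ we have $1-E^o(a)<3a^{2/5}$.
\end{prop}

\begin{proof}
Since $0\le\frac1A-\frac1{A+B}\le\frac B{A^2}$ for $A>0$, $B\ge0$,
\[
 0\le K_0(x,y)-K_a(x,y)\le a^2(x^4+2x^2y^2+y^4)\,q(x-y),
\]
where $q(z)=\pi^{-1}(1+z^2)^{-2}$. As $\int q=\frac12$, convolution
with $q$ has norm at most $\frac12$. Let $f$ be a Schwartz function
with $\|f\|=1$. Multiplying by $|f(x)f(y)|$ and integrating each of
the three terms, we find
\[
 \langle(K_0-K_a)f,f\rangle\le a^2\bigl(\|x^4f\|+\|x^2f\|^2\bigr).
\]
The Fourier multiplier of $I-K_0$ is $1-e^{-|s|}\le|s|$. Hence
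\begin{equation}\label{form}
 1-\langle K_af,f\rangle\le\int|s|\,|\widetilde f(s)|^2\,ds
 +a^2\bigl(\|x^4f\|+\|x^2f\|^2\bigr).
\end{equation}

Take the odd function $f(x)=c\,xe^{-2h^2x^2}$, with $c$ such that
$\|f\|=1$. Then $\widetilde f(s)$ is a multiple of
$se^{-s^2/(8h^2)}$. In the variables $u=2hx$ and $u=s/(2h)$,
respectively, the probability measures $f(x)^2dx$ and
$|\widetilde f(s)|^2ds$ both become $u^2e^{-u^2}du/\Gamma(\frac32)$.
The absolute moments of this measure are
$m_p=\Gamma(\frac{p+3}2)/\Gamma(\frac32)$; in particular,
\[
 m_1=\frac2{\sqrt\pi},\qquad m_4=\frac{15}4,\qquad
 m_8=\frac{945}{16}.
\]
By \eqref{form} and \eqref{h},
\[
 1-E^o(a)\le 2h\,m_1+a^2\,\frac{\sqrt{m_8}+m_4}{(2h)^4}
 =\Bigl(\frac4{\sqrt\pi}+\frac{\sqrt{945}+15}{64}\Bigr)h.
\]
The two terms in parentheses are less than $2.26$ and $0.72$.
\end{proof}

\medskip
3. To bound $E(a)$ from above we use the weighted form of Schur's
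test (see \cite{Sc} and \cite[Theorem~5.2]{HS}).

\begin{lemma}\label{schur}
Let $A(x,y)=A(y,x)\ge0$, and let $w$ be a positive function such that
$\int A(x,y)w(y)\,dy\le\lambda w(x)$ for all $x$. Then
$|\langle Af,f\rangle|\le\lambda\|f\|^2$ for all
$f\in L^2(\mathbb R)$.
\end{lemma}

\begin{proof}
Integrate, against $A(x,y)\,dx\,dy$, the inequality
\[
 2|f(x)f(y)|\le f(x)^2\,\frac{w(y)}{w(x)}+f(y)^2\,\frac{w(x)}{w(y)}.
 \qedhere
\]
\end{proof}

Our weight is a wide Poisson kernel. By \eqref{semigroup}, the
operator $K_0$ lowers it near the origin and raises it only slightly
in the tails, where the quartic term in \eqref{kernel} more than
compensates for the increase.

\begin{prop}\label{above}
For $0<a\le1$ we have $1-E(a)\ge\frac1{12}a^{2/5}$.
\end{prop}

\begin{proof}
Put $L=5H$ and $w=P_L$; note that $H\ge1$. Fix $x$. If
$0<t\le\sqrt{1+a^2x^4}$, then $K_a(x,y)\le t^{-1}P_t(x-y)$ for all
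$y$, and \eqref{semigroup} gives
\begin{equation}\label{ratio}
 \frac{(K_aw)(x)}{w(x)}\le\frac{P_{L+t}(x)}{t\,P_L(x)}
 =\Bigl(\frac1t+\frac1L\Bigr)\frac{L^2+x^2}{(L+t)^2+x^2}.
\end{equation}

If $|x|\le H$, take $t=1$. As $L+1\le6H$, the right side of
\eqref{ratio} is
\[
 1-\frac{L^2+L-x^2}{L\,\bigl((L+1)^2+x^2\bigr)}
 \le1-\frac{24H^2}{5H\cdot37H^2}<1-\frac h{12}.
\]

If $|x|>H$, then $a^2x^4>h$, and we take $t=\sqrt{1+h}$. The last
fraction in \eqref{ratio} is less than $1$, so the right side is at
most
\[
 \frac1{\sqrt{1+h}}+\frac h5
 \le1-\Bigl(1-\frac1{\sqrt2}\Bigr)h+\frac h5<1-\frac h{12};
\]
here the convex function $(1+h)^{-1/2}$ was bounded by its chord over
$[0,1]$.

Thus Lemma~\ref{schur} applies to $K_a$ with $\lambda=1-h/12$.
\end{proof}

Lemma~\ref{parity} and Propositions \ref{below} and \ref{above} give
Mityagin's theorem, with an explicit range of $a$.

\begin{teo}\label{main}
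If $0<a\le1$, then
\[
 \frac1{12}a^{2/5}\le1-E(a)=1-E^e(a)<1-E^o(a)\le3a^{2/5}.
\]
\end{teo}

\medskip
4. We turn to the critical temperature. In this section $N$ denotes
either $E^o$ or $E^e=E$.

\begin{lemma}\label{scaling}
For all $a,T>0$ we have $T\,N(a,T)=N(aT,1)$.
\end{lemma}

\begin{proof}
The unitary dilation $f(x)\mapsto\sqrt T f(Tx)$ preserves parity and
transforms $K_{aT}$ into the operator with kernel
\[
 T\,K(Tx,Ty)=\frac1T\cdot\frac1\pi\cdot
 \frac1{1+(x-y)^2+(aT)^2(x^2+y^2)^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{shift}
For $0<a\le1$ the equation $N(a,T)=1$ has exactly one positive
solution $T=1-\tau$, and
\[
 \frac1{13}a^{2/5}\le\tau\le3a^{2/5}.
\]
\end{prop}

\begin{proof}
By dominated convergence, $K_{aT}$ is continuous in $T>0$ in the
Hilbert--Schmidt norm, so $N(a,T)$ is continuous in $T$. For $x,y>0$
both $K^+(x,y)$ and $K^-(x,y)=4\pi xy\,K(x,y)K(x,-y)$ are strictly
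decreasing in $T$. So is $N(a,T)$, by the comparison of positive
kernels used in Lemma~\ref{parity}. Theorem~\ref{main} and
Lemma~\ref{scaling} show that $N(a,1)<1$ and that
$N(a,T)=N(aT,1)/T\to\infty$ as $T\to0$. Hence there is exactly one
solution, and it lies in $(0,1)$.

For this solution $\tau=1-T=1-N(aT,1)$. Theorem~\ref{main} gives
$\tau\le3(aT)^{2/5}\le3h$ and
\[
 12\tau\ge hT^{2/5}\ge h(1-\tau)\ge h-\tau.\qedhere
\]
\end{proof}

\medskip
5. Comments and questions.

5.1. The positivity argument of Lemma~\ref{parity}, the odd Gaussian
test function and the scaling in Section~4 are taken from \cite{M}.
The division of the line at $|x|=a^{-2/5}$ occurs in Nazarov's
argument \cite[Section~5]{M}. Majorizing the kernel by one multiple
of a Poisson kernel for $x$ inside an interval, and by another for
$x$ outside, is a device of \cite[Section~4]{MS}, where it serves to
localize the top eigenfunction.

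The simplification lies in \eqref{form} and \eqref{ratio}.
Inequality \eqref{form} has no remainder term, and replaces the
angular integration and the asymptotic expansion of
\cite[Section~2]{M}. Inequality \eqref{ratio} removes the need to
localize an eigenfunction in space and in frequency, and with it the
uncertainty principle and the Appendix of \cite{M}. Mityagin
observed that Schur's test with $w=1$ yields a gap of order at most
$a$ for $K_a$; the weight $P_L$ restores the correct order.

5.2. The same two estimates apply if $(x^2+y^2)^2$ in \eqref{kernel}
is replaced by $(x^2+y^2)^\sigma$, $\sigma>0$; compare
\cite[Section~7.2]{M}. Let $0<a\le1$, $h=a^{2/(1+2\sigma)}$ and
$H=1/h$. The term $a^2(x^2+y^2)^\sigma$ is nonnegative and exceeds
$h$ when $|x|>H$, which is all that the Schur test in
Proposition~\ref{above} requires. In Proposition~\ref{below} use
$(x^2+y^2)^\sigma\le2^\sigma(|x|^{2\sigma}+|y|^{2\sigma})$. The last
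term of \eqref{form} becomes $2^\sigma a^2\|\,|x|^{2\sigma}f\|$, and
we obtain
\[
 \frac h{12}\le1-\|K_a\|\le1-\|K_a^o\|
 \le\Bigl(\frac4{\sqrt\pi}+2^{-\sigma}\sqrt{m_{4\sigma}}\Bigr)h.
\]

5.3. We have not tried to optimize the constants. For the odd part
alone, a better lower constant than $\frac1{12}$ is given for small
$a$ in \cite[Proposition~4]{M}. Our argument also does not give the
limit of $a^{-2/5}(1-E(a))$ found in \cite{MS}. Can that limit be
reached as briefly, with a better weight in Lemma~\ref{schur} and a
better test function?

\begin{thebibliography}{KC2}

\bibitem[HS]{HS} P.~R. Halmos and V.~S. Sunder, \emph{Bounded
Integral Operators on $L^2$ Spaces}, Springer, Berlin, 1978.

\bibitem[KC1]{KC1} P.~Krotkov and A.~V. Chubukov, \emph{Non-Fermi
liquid and pairing in electron-doped cuprates}, Phys. Rev. Lett.
\textbf{96} (2006), 107002.

\bibitem[KC2]{KC2} P.~Krotkov and A.~V. Chubukov, \emph{Theory of
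non-Fermi liquid and pairing in electron-doped cuprates}, Phys.
Rev.~B \textbf{74} (2006), 014509.

\bibitem[M]{M} B.~Mityagin, \emph{An anisotropic integral operator in
high temperature superconductivity}, arXiv:0803.3159 (2008).

\bibitem[MS]{MS} B.~S. Mityagin and A.~V. Sobolev, \emph{A family of
anisotropic integral operators and behavior of its maximal
eigenvalue}, J. Spectr. Theory \textbf{1} (2011), 443--460;
arXiv:1106.0127.

\bibitem[Sc]{Sc} I.~Schur, \emph{Bemerkungen zur Theorie der
beschr\"ankten Bilinearformen mit unendlich vielen
Ver\"anderlichen}, J. Reine Angew. Math. \textbf{140} (1911), 1--28.

\end{thebibliography}

\end{document}
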